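\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\at}{at}
\numberwithin{equation}{section}

\begin{document}

\title[Classifying dg singularity categories]{Classifying dg singularity categories of quasi-homogeneous Gorenstein singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
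We show that a non-rational quasi-homogeneous Gorenstein isolated singularity of dimension at least three is determined by its dg singularity category, up to Kn\"orrer periodicity, among all complete local Noetherian $\C$-algebras. There is no restriction on the codimension or on the weights. We prove similar results for rational singularities of small index. In particular, isolated Gorenstein quotient singularities of dimension at least five are classified by their dg singularity categories.
\end{abstract}

\maketitle

\section{Introduction}

The singularity category $D^{sg}(R)=D^b(R)/\Perf(R)$ of Buchweitz and Orlov \cite{Buc,Or1} extends the homotopy category of matrix factorizations from hypersurfaces to arbitrary Noetherian rings. We write $D^{sg}_{dg}(R)$ for its canonical dg enhancement. A basic problem is to decide how much of $R$ it remembers. By a \emph{singularity} we mean a non-regular commutative complete local Noetherian $\C$-algebra with residue field $\C$. All equivalences are $\C$-linear.

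For hypersurfaces the problem was solved by Kalck \cite[Theorem 1.4]{Kal}, building on work of Kn\"orrer \cite{Kno} and of Hua and Keller \cite{HK}.

\begin{thm}[Kalck]\label{T:Kalck}
Let $R$ be an isolated hypersurface singularity and $S$ a commutative complete local Noetherian $\C$-algebra. Then $D^{sg}_{dg}(R)$ and $D^{sg}_{dg}(S)$ are quasi-equivalent if and only if $S$ is a hypersurface and, in suitable coordinates, the two equations differ by an even number of squares of new variables.
\end{thm}

In this case we say that $R$ and $S$ are \emph{related by Kn\"orrer periodicity}. Kalck also shows that no other Gorenstein isolated singularities of different dimensions have equivalent singularity categories. This leaves the case of equal dimensions.

\begin{question}\label{Q}
Let $R$ be a Gorenstein isolated singularity which is not a hypersurface. Does $D^{sg}_{dg}(R)$ determine $R$ up to isomorphism?
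\end{question}

The answer is negative without the Gorenstein condition \cite{Kal2}. For Gorenstein rings, the category is known to carry information about the singular locus \cite{LZ,Mat} and to detect complete intersections and their codimension \cite{Put}. The proof of Theorem \ref{T:Kalck} rests on the Mather--Yau theorem, which concerns hypersurfaces.

A singularity is \emph{quasi-homogeneous} if it is the completion of a finitely generated positively graded algebra. Let $w(R)$ be the smallest weight of a generator. If $R$ is Gorenstein, let $-a(R)$ be the weight of a generator of its canonical module. Our main theorem answers Question \ref{Q} for non-rational quasi-homogeneous singularities of dimension at least three. It can be viewed as a local counterpart of the reconstruction theorem of Bondal and Orlov \cite{BO}.

\begin{thm}\label{T:MAIN}
Let $R$ be a non-rational quasi-homogeneous Gorenstein isolated singularity of dimension $d\geq3$. Let $S$ be any commutative complete local Noetherian $\C$-algebra. The following are equivalent.
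\begin{itemize}
\item[(a)] The dg categories $D^{sg}_{dg}(R)$ and $D^{sg}_{dg}(S)$ are quasi-equivalent.
\item[(b)] Either $R\cong S$, or $R$ and $S$ are hypersurfaces related by Kn\"orrer periodicity.
\end{itemize}
\end{thm}

Here $R$ is non-rational if and only if $a(R)\geq0$, cf.\ \cite[Theorem 1.7]{FZ}. More generally, we say that $R$ has \emph{small index} if
\begin{align}\label{E:small}
a(R)+(d-2)\,w(R)>0.
\end{align}

\begin{thm}\label{T:MAIN2}
Let $R$ be a quasi-homogeneous Gorenstein isolated singularity of dimension $d\geq 3$ and of small index. Then (a) and (b) are equivalent in each of the following cases.
\begin{itemize}
\item[(i)] Every derivation of $R$ of weight $\leq0$ is a multiple of the Euler derivation, and $S$ is arbitrary.
\item[(ii)] $S$ is also a quasi-homogeneous Gorenstein isolated singularity of small index.
\end{itemize}
\end{thm}

\begin{cor}\label{C:MAIN}
Let $d\geq5$ and let $G,G'\subset \mathrm{SL}(d,\C)$ be non-trivial finite groups acting freely outside the origin. The completions of $\C^d/G$ and $\C^d/G'$ have quasi-equivalent dg singularity categories if and only if $G$ and $G'$ are conjugate.
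\end{cor}

For example, (a) and (b) are equivalent for arbitrary $S$ if $R$ is the completion of $\bigoplus_nH^0(M,L^n)$, for any of the following projective manifolds $M$.
\begin{itemize}
\item[(1)] $\dim M\geq2$, $\omega_M$ is trivial, $H^i(\mathcal O_M)=0$ for $0<i<\dim M$, and $L$ is any ample line bundle.
\item[(2)] $\dim M\geq2$, $L=\omega_M$ is ample, and $H^i(\mathcal O_M)=0$ for $0<i<\dim M$.
\item[(3)] $\dim M\geq3$, $L=\omega_M^{-1}$ is ample, and $M$ has finite automorphism group. Derivations of negative weight are excluded by \cite{Wah}.
\end{itemize}

\begin{rem}
We do not answer Question \ref{Q} in full. Our arguments need a grading on $R$, and they need \eqref{E:small}.
\end{rem}

The proof has three steps. First, cyclic homology and the Hodge theory of the link produce a non-nilpotent vector field on $S$, in the spirit of Saito's criterion \cite{Sai}. Second, we compose with autoequivalences to make the equivalence graded. Third, we make it linear over a polynomial ring whose variables act by \emph{algebraically dependent} generators. The zeroth Tate--Hochschild cohomology over $\C$ is finite dimensional. Over this polynomial ring it has Krull dimension $d$, and we recover $R$ as a quotient of it.

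\section{Consequences of quasi-equivalences between singularity categories}

In Sections 2--4, $R$ and $S$ are Gorenstein isolated singularities of the same dimension $d\geq3$, and neither is a hypersurface. They are normal domains. Tensor products, differential forms and Hochschild (co)homology of complete rings are completed. A ring is \emph{graded} if it is the completion of an algebra with finitely many generators of positive \emph{real} weights.

We often use the homological perturbation lemma. Over a complete local ring $B$, it shows that a complex $X$ of topologically free modules $W\otimes B$ has a minimal model on $H^*(X/\m_BX)\otimes B$. A map of such complexes is a homotopy equivalence if it is a quasi-isomorphism modulo $\m_B$.

\subsection{Kernels}
Let $\cC_R$ be the dg category of acyclic complexes of finite free $R$-modules. It is quasi-equivalent to $D^{sg}_{dg}(R)$ and has finite dimensional Hom spaces. It is generated, up to summands, by the complete resolution of $\C$. See \cite{Boo,Buc,KMV}.

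An \emph{$(R,S)$-kernel} is a complex $X$ of finite free $R\otimes S$-modules such that $X/\m_RX$ and $X/\m_SX$ are acyclic. We use the same word for complexes of topologically free modules homotopy equivalent to such a complex. We write $X^*$ for the dual over $R\otimes S$, with the two factors exchanged. For an $(R',R)$-kernel $Y$, let $Y\circ X$ be the \emph{product} total complex of $Y\otimes_RX$. This operation is associative and is a dg functor in each variable. It is also defined for $X\in\cC_R$.

The module $L(Y)=\operatorname{coker}(Y^{-1}\to Y^0)$ is flat over both factors, and
\begin{align}\label{E:trunc}
Y\circ X\longrightarrow L(Y)\otimes_RX
\end{align}
is a homotopy equivalence. Indeed, modulo the maximal ideals of the outer rings, this says that Tate cohomology can be computed by resolving only the first argument. In particular, $Y\circ X$ is a kernel.

Let $F$ be a resolution of $R$ by finite free $R\otimes R$-modules. Since $R$ is Gorenstein, there is a quasi-isomorphism $\nu\colon F\to F^*[d]$. It remains one modulo the maximal ideal of either factor. Its fibre $\Delta=\Delta_R$ is therefore a kernel, and $\Delta^*\simeq\Delta[1-d]$. The argument for \eqref{E:trunc} shows that the map $\Delta\to F\to R$ induces homotopy equivalences $\Delta_R\circ X\simeq X\simeq X\circ\Delta_S$. We call $X$ \emph{invertible} if it has an inverse for $\circ$ up to homotopy equivalence.

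\begin{prop}\label{P:kernel}
\leavevmode
\begin{itemize}
\item[(a)] If $\cC_R$ and $\cC_S$ are quasi-equivalent, then there is an invertible $(R,S)$-kernel.
\item[(b)] A kernel $X$ is invertible if $X\circ-$ is quasi-fully faithful on $\cC_S$ and $-\circ X$ is quasi-fully faithful on $\cC_R$.
\end{itemize}
\end{prop}

\begin{proof}
A \emph{$B$-family} in a dg category is an object $M$ with a Maurer--Cartan element of $\End^1(M)\otimes\m_B$. A $B'$-family $U$ and a $B$-family $U'$ have a twisted complex $\Hom(U,U')$ over $B'\otimes B$. Quasi-fully faithful functors preserve these complexes up to homotopy equivalence. By obstruction theory, quasi-equivalences also induce bijections on homotopy classes of families.

In $\cC_R$, a $B$-family is a complex of finite free $R\otimes B$-modules which is acyclic modulo $\m_B$, and $\Hom(U,U')=U^*\circ U'$. Let $X$ be the $S$-family in $\cC_R$ corresponding to $\Delta_S$. Let $Y$ be the $R$-family in $\cC_S$ corresponding to $\Delta_R$. Then
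\begin{align}\label{E:dual}
X^*\circ X=\Hom(X,X)\simeq\Hom(\Delta_S,\Delta_S)\simeq\Delta_S^*\simeq\Delta_S[1-d].
\end{align}
Moreover $X^*\simeq\Hom(X,\Delta_R)\simeq\Hom(\Delta_S,Y)\simeq Y[1-d]$. So $X$ is a kernel and $Y\circ X\simeq\Delta_S$. By symmetry $X\circ Y\simeq\Delta_R$, which proves (a).

In (b), the family $X$ is the image of $\Delta_S$ under $X\circ-$. So \eqref{E:dual} holds and gives a left inverse. A right inverse exists by symmetry.
\end{proof}

\subsection{Tate--Hochschild cohomology}
Put $Z_R=H^*\End(\Delta_R)=H^*\Hom(\Delta_R,R)$. Each $Z^i_R$ has finite length, since $\Delta$ is contractible at the regular points of $R\otimes R$. As in \cite{Buc}, the definition of $\Delta$ gives a long exact sequence
\begin{align}\label{E:les}
\cdots\to HH_{d-i}(R)\to HH^i(R)\to Z_R^i\to HH_{d-1-i}(R)\to\cdots.
\end{align}
Reducing the complexes modulo $\m_R$ gives exact sequences
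\begin{align}\label{E:les2}
\Ext^i_R(\C,\C)\to\widehat{\Ext}{}^i_R(\C,\C)\to\Tor^R_{d-1-i}(\C,\C).
\end{align}
If $R$ is graded, then $H^d(F^*)=\omega_R^{-1}$. Hence the maps to $HH_{d-1-i}$ and $\Tor_{d-1-i}$ lower weights by $a(R)$, and the equivalence $\Delta^*\simeq\Delta[1-d]$ shifts weights by $a(R)$.

Let $J=\ker(R\to Z_R^0)$. The first map in \eqref{E:les} is an isomorphism on the regular locus. So the image of $\Omega^d_R$ in $\omega_R$ is $J\omega_R$. We write $\vol$ for a generator of $\omega_R$.

\begin{lem}\label{L:J}
We have $J\subseteq\m_R^2$.
\end{lem}

\begin{proof}
The ideal $J$ is generated by the elements $y=dx_1\wedge\dots\wedge dx_d/\vol$, where the $x_i$ are general linear combinations of generators of $\m_R$. By Bertini's theorem, $A=R/(x_1,\dots,x_{d-1})$ is a reduced Gorenstein curve. Its embedding dimension is at least three. By adjunction, $dx_d$ is $y$ times a generator of $\omega_A$. Since $dx_d$ is regular on the normalization $\bar A$, the element $y$ lies in the conductor.

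For general $x\in\m_A$ we have $\m_A\bar A=x\bar A$, and so $y\m_A\subseteq xA$. Thus $y$ lies in the socle of $A/(x)$. This ring is Gorenstein of embedding dimension at least two, so $y\in(x)+\m_A^2$. Varying $x$ gives $y\in\m_A^2$, that is, $y\in(x_1,\dots,x_{d-1})+\m_R^2$. The same holds with any other $x_i$ omitted in place of $x_d$. Hence $y\in\m_R^2$.
\end{proof}

Let $X$ be an invertible $(R,S)$-kernel. Composition with $X$ is quasi-fully faithful on kernels and on objects. Hence $z\mapsto z\circ1$ and $z\mapsto1\circ z$ give algebra isomorphisms
\begin{align}\label{E:Z}
Z_R\xrightarrow{\ \sim\ }H^*\End(X)\xleftarrow{\ \sim\ }Z_S,
\end{align}
which are linear over $R$ and over $S$, respectively. We use them to write $Z=Z_R=Z_S$.

Derivations of $R$ and $S$ preserve the maximal ideals, since these define the singular loci. Applying a derivation $\xi$ of $R\otimes S$ to the matrices of the differential of $X$ gives the Atiyah class $\at_X(\xi)\in H^1\End(X)$. For a derivation $\xi$ of $R$ put
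\[
[\xi]=\at_\Delta(\xi\otimes1)=-\at_\Delta(1\otimes\xi)\in Z^1_R.
\]
Up to sign, this is the image of $\xi\in HH^1(R)$ in \eqref{E:les}. If $\xi'$ is a derivation of $S$, then $\at_X(\xi+\xi')=[\xi]-[\xi']$ under \eqref{E:Z}. We call a derivation \emph{nilpotent} if it acts nilpotently on $\m/\m^2$.

\begin{lem}\label{L:nil}
Let $R$ be graded and let $X$ be an invertible $(R,S)$-kernel. Let $\xi'$ be a derivation of $S$ such that $[\xi']$ is a sum of classes of positive weight in $Z_R^1$. Then $\xi'$ is nilpotent.
\end{lem}

\begin{proof}
A class $\zeta\in Z^1$ defines a deformation $\Delta_{\epsilon\zeta}$ of $\Delta$ over $\C[\epsilon]/(\epsilon^2)$. The maps $z\mapsto z\circ1$ and $z\mapsto1\circ z$ from $Z^0[\epsilon]$ to $H^0\End(\Delta_{\epsilon\zeta})$ are isomorphisms. They differ by an automorphism $1+\epsilon\{\zeta,-\}$.

The complexes $\Delta_{\epsilon\zeta}\circ X$ and $X\circ\Delta_{\epsilon\zeta}$ are deformations of $X$ with the same class. So the bilinear operation $\{-,-\}$ is the same for $R$ and for $S$. Computed over $R$, it is homogeneous. Hence $\{[\xi'],-\}$ is nilpotent on the finite dimensional space $Z^0$. Computed over $S$, the complex $\Delta_{\epsilon[\xi']}$ is a complete resolution of the graph of $1+\epsilon\xi'$. Hence $\{[\xi'],s\}=\pm\xi'(s)$ for $s\in S/J\subseteq Z^0$. Now apply Lemma \ref{L:J}.
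\end{proof}

\subsection{A vector field on $S$}

\begin{prop}\label{P:field}
If $R$ is quasi-homogeneous and $\cC_R$ is quasi-equivalent to $\cC_S$, then $S$ has a derivation which is not nilpotent.
\end{prop}

\begin{proof}
We compare two invariants of $\cC=\cC_R\simeq\cC_S$. Let $b$ be the dimension of the homology of Connes' operator at $HH_d(\cC)$. Let $r$ be the rank of $HC^-_{d-1}(\cC)\to HP_{d-1}(\cC)$.

\emph{Step 1: local description.} By \cite[Theorem 3.8]{Art}, $S$ is the completion of an affine variety $V$ at its only singular point $o$. Up to summands, $\cC=D^b_o(V)/\Perf_o(V)$ \cite{Or2}. This gives a triangle of mixed complexes \cite{Kel1}.

The category $D^b_o(V)$ is generated by $\C$, whose Ext algebra is connected and non-negatively graded. So its $HH_n$ and $HC^-_n$ vanish for $n>0$. By d\'evissage \cite{Kha,Pre}, its periodic cyclic homology is that of a point. This maps to zero in $HP(\cC)$, because the class of $\C$ in $K_0(\cC)$ is torsion. So $b$ and $r$ can be computed from $\Perf_o(V)$, with all degrees lowered by one.

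For $\Perf_o(V)$ we have the Hodge decompositions \cite{Bal,Kel2,Lod}
\[
HH_n=\bigoplus_pH_o^{p-n}(\textstyle\bigwedge^p\mathbb L_V),\quad
HC^-_n=\displaystyle\prod_pH_o^{2p-n}(\widehat{L\Omega}{}^{\geq p}_V),\quad
HP_n=\prod_pH_o^{2p-n}(\widehat{L\Omega}_V).
\]
Connes' operator is induced by the de Rham differential. The Hodge-completed derived de Rham complex $\widehat{L\Omega}_V$ has a filtered map to the Du Bois complex $\underline\Omega_V$, and both compute singular cohomology \cite{Bha,DB}.

Write $\omega$, $\Omega^p$ and $\Omega^{[p]}$ for the stalks at $o$ of the canonical sheaf, the K\"ahler forms modulo torsion and the reflexive forms. The summand $p=d$ of $HH_{d-1}$ is $\omega/\Omega^d$. The other summands form the torsion submodule of $HH_{d-1}(V)$. The summand $p=d-1$ of $HH_{d-2}$ is $\Omega^{[d-1]}/\Omega^{d-1}$, and the summand $p=d+1$ of $HH_d$ is zero. Therefore
\[
b\geq\dim W,\qquad\text{where } W=\omega/(\Omega^d+d\Omega^{[d-1]}).
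\]

\emph{Step 2: $r\geq b$.} Apply Step 1 to the graded model of $R$, with Euler derivation $e$. The homology of Connes' operator lies in weight zero, by the Cartan homotopy formula. The torsion summands have positive weights. So $b\leq\dim(\omega_R)_0$.

For $0\neq\eta\in(\omega_R)_0$, the form $\gamma=\iota_e\eta$ is closed and so defines a class in $HC^-_{d-2}$. It is the pull-back of a holomorphic top form on the orbifold $\operatorname{Proj}R$. The integral of $\eta\wedge\bar\gamma$ over the link is a non-zero multiple of $\int_{\operatorname{Proj}R}\gamma\wedge\bar\gamma\neq0$. Hence $\gamma$ is not exact on the link, and $r\geq\dim(\omega_R)_0$.

\emph{Step 3: an upper bound for $r$.} Return to $S$. Let $\pi\colon\tilde V\to V$ be a resolution whose exceptional set $E=\pi^{-1}(o)=\bigcup E_i$ is a simple normal crossing divisor. Put $q=\sum_ih^0(\omega_{E_i})$. For $p>0$ we have $\underline\Omega{}_V^p=R\pi_*\Omega^p_{\tilde V}(\log E)(-E)$ \cite{Ste2}.

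On the $p$-th factor, the map $HC^-_{d-2}\to HP_{d-2}$ factors through $H_o^{2p-d+2}(F^p\underline\Omega_V)$. For $p\leq d-2$ this group vanishes, since $2p-d+2\leq p$ and $\mathcal H^0(\underline\Omega{}_V^p)$ is torsion-free. For $p=d$ it is $H^2_o(\pi_*\omega_{\tilde V})=H^2_o(\omega_V)=0$. For $p>d$ it is zero. For $p=d-1$ it embeds into $H^1_o(\underline\Omega{}_V^{d-1})$.

A class in the factor $p=d-1$ has a leading term $\gamma\in\Omega^{[d-1]}$ with $d\gamma\in\Omega^d$. By \cite[Corollary 1.4]{vSS}, a reflexive $(d-1)$-form whose differential has at most logarithmic poles along $E$ is holomorphic on $\tilde V$. This applies to $\gamma$. If $\gamma$ pulls back to zero on every $E_i$, then it is a section of $\underline\Omega{}_V^{d-1}$, and the class maps to zero in $HP$. Hence $r\leq q$. Moreover, if $r>0$, then some holomorphic $(d-1)$-form $\gamma$ on $\tilde V$ is non-zero on some $E_i$.

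\emph{Step 4: conclusion.} By Grauert--Riemenschneider vanishing, the residue maps logarithmic $d$-forms onto $H^0(\omega_E)$. This space is the step $F^d$ of the Hodge filtration on the $d$-th cohomology of the link, and the class of a logarithmic form is its residue \cite{Ste1}. In particular, taking classes on the link is well defined on $W$. So logarithmic forms span a subspace $W'\subseteq W$ of dimension at least $h^0(\omega_E)$. Thus
\[
q\geq r\geq b\geq\dim W\geq\dim W'\geq h^0(\omega_E)\geq q,
\]
and all these numbers are equal.

Suppose that $q=0$ or that $\vol$ is not logarithmic. Then $\m\omega$ spans $W$. Since $\Omega^d\subseteq\m\omega$, there is a derivation $\xi$ such that $L_\xi\vol=d\iota_\xi\vol\equiv c\,\vol$ modulo $\m\omega$, with $c\in\C^\times$. If $\xi$ were nilpotent, then $L_\xi-c$ would be topologically nilpotent on $\omega$, and $L_\xi$ would be topologically nilpotent on its non-zero submodule $\Omega^d$. This is impossible.

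Suppose finally that $q>0$ and that $\vol$ is logarithmic. Then $H^0(\omega_E)$ is spanned by the residue of $\vol$, so $q=r=1$. This residue is therefore a holomorphic form on one component $E_0$. After scaling, the form $\gamma$ of Step 3 restricts to it. Define a derivation $\xi$ by $\iota_\xi\vol=\gamma$. Take coordinates $(t,z)$ at a general point of $E_0=\{t=0\}$. Then $\xi(t)\equiv t$ modulo $t^2$ and $\xi(z_i)\equiv0$ modulo $t$. So $\xi$ multiplies the leading term of a function of order $n>0$ along $E_0$ by $n$. Hence $\xi$ is not nilpotent.
\end{proof}

\section{Making an equivalence graded}

For a graded ring $R$, let $e$ be the Euler derivation and $\mathfrak d_R$ the finite dimensional space spanned by the derivations of weight $\leq0$. Let $Z^1_+$ be the positive weight part of $Z^1_R$.

\begin{lem}\label{L:weights}
Let $R$ be graded of small index. Then $Z^0_R$ is the sum of $\C$ and of spaces of weight at least $w(R)$, and $Z^1_R=[\mathfrak d_R]\oplus Z^1_+$. For $i=0,1$, the first map in \eqref{E:les2} is surjective in weights $\leq0$.
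\end{lem}

\begin{proof}
The groups $HH_n(R)$ and $\Tor^R_n(\C,\C)$ have weights at least $n\,w(R)$. Apply \eqref{E:les}, \eqref{E:les2} and \eqref{E:small}.
\end{proof}

Classes in $Z^1_+$ need not come from derivations. We show that they can still be integrated to autoequivalences.

\begin{lem}\label{L:exp}
Let $R$ be quasi-homogeneous. There are invertible $(R,R)$-kernels $\Delta_\theta$ for $\theta\in Z^1_+$, with $\Delta_0=\Delta$, which have the following properties. Let $g_\theta$ be the automorphism of $Z^1_R$ defined by $z\circ1=1\circ g_\theta(z)$ on $\Delta_\theta$. Then $g_\theta[\xi]$ is polynomial in $\theta$ for $\xi\in\mathfrak d_R$, and $\theta\mapsto g_\theta[e]-[e]$ is a polynomial automorphism of $Z^1_+$.
\end{lem}

\begin{proof}
Write $\theta=\sum\theta_m$, and give the component $\theta_m$ of weight $m$ the degree $m$. Call a series of maps $\sum_{m\geq0}\phi_m(\theta)$ \emph{admissible} if $\phi_m$ is a weighted homogeneous polynomial of degree $m$ in $\theta$ and its weight exceeds that of $\phi_0$ by $m$.

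\emph{Construction.} Split each weight space of $\End(\Delta)$ into its cohomology and a contractible complex with homotopy $h$. Kuranishi's equation $\tau=\theta-h(\tau^2)$ has a unique solution $\tau=\sum_{m>0}\tau_m(\theta)$ with $\tau_m$ of weight $m$. If $D$ is the differential of $\Delta$, then $D+\tau$ is admissible.

We prove $d\tau+\tau^2=0$ by the $T^1$-lifting argument of Ran and Kawamata \cite{Kaw}. Put $\tau(t)=\sum t^m\tau_m$, and suppose that $d\tau(t)+\tau(t)^2\equiv t^nc$ modulo $t^{n+1}$. Then $c$ is closed, and by Kuranishi's equation it lies in the chosen copy of $Z^2$. Over $A=\C[t]/(t^n)$, the differential $D+\tau(t)$ defines a deformation $\Delta_A$ of $\Delta$. Differentiating in $t$ shows that $nt^{n-1}c$ is a boundary in $\End(\Delta_A)$. On the other hand, the $A$-linear map
\[
\End(\Delta)\otimes A\to\End(\Delta\circ\Delta_A)\simeq\End(\Delta_A)
\]
is a quasi-isomorphism, since it is one modulo $t$. So $t^{n-1}c$ vanishes in $Z^2\otimes A$, and $c=0$.

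Put $\Delta_\theta=(\Delta,D+\tau)$. On each term the filtration by weight is complete and bounded below, and the associated graded complex is $\Delta$. So $\Delta_\theta$ is a kernel.

\emph{Invertibility.} As a left $R$-module, $L(\Delta_\theta)$ can be identified with $L(\Delta)$ so that the right action is admissible. Let $N$ be $\Delta$ or the graded complete resolution of $\C$. By \eqref{E:trunc}, we may replace $\Delta_\theta\circ N$ by $L(\Delta_\theta)\otimes_RN$. This is an admissible perturbation of $L(\Delta)\otimes_RN\simeq N$, and each of its terms has weights bounded below. So the perturbation lemma converges. It gives a homotopy equivalent complex $N_\theta$ with the terms of $N$ and an admissible differential. For each homogeneous $z\in H^*\End(N)$, it represents $1\circ z$ by an admissible cocycle whose leading term represents $z$.

Compute $H^*\End(N_\theta)$ by the complex $\Hom(N_\theta,L(N_\theta))$, whose terms have weights bounded below. We have just lifted every cohomology class of the associated graded complex. So the spectral sequence of the weight filtration degenerates, and $z\mapsto1\circ z$ is bijective. Taking for $N$ the resolution of $\C$ shows that $\Delta_\theta\circ-$ is quasi-fully faithful. By symmetry and Proposition \ref{P:kernel}(b), $\Delta_\theta$ is invertible.

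\emph{The maps $g_\theta$.} For $N=\Delta$, both $N_\theta$ and $\Delta_\theta$ are complete resolutions of $L(\Delta_\theta)$, and the comparison map can be chosen admissible. Eliminating leading terms successively shows that every admissible cocycle on $\Delta_\theta$ has class $1\circ z(\theta)$ with $z(\theta)$ admissible. Apply this to $\at(\xi\otimes1)$ for homogeneous $\xi$. It follows that $g_\theta[\xi]$ is admissible, and so polynomial.

Finally, $\at_{\Delta_\theta}(e\otimes1+1\otimes e)$ is represented by $\sum m\tau_m$, while $\at_{\Delta_\theta}(1\otimes e)=-1\circ[e]$. Hence the component of weight $m>0$ of $g_\theta[e]-[e]$ is $m\theta_m$ plus a polynomial in the $\theta_l$ with $l<m$. Such a map is a polynomial automorphism.
\end{proof}

\begin{prop}\label{P:graded}
Let $R$ be quasi-homogeneous of small index, and assume (i) or (ii) of Theorem \ref{T:MAIN2}. Suppose that $\cC_R$ and $\cC_S$ are quasi-equivalent. Then $R$ and $S$ admit gradings of small index with $a(R)=a(S)$, for which there is a graded invertible $(R,S)$-kernel.
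\end{prop}

\begin{proof}
Let $X_0$ be an invertible kernel, and use it to identify $Z_R$ with $Z_S$. We first find an invertible kernel $X$, a derivation $\xi\in\mathfrak d_R$ as close to $e$ as we wish, and a derivation $\xi'$ of $S$ with
\begin{align}\label{E:conn}
\at_X(\xi+\xi')=0.
\end{align}

In case (i), take $\xi'$ from Proposition \ref{P:field}. By Lemmas \ref{L:nil} and \ref{L:weights}, we may scale it so that $[\xi']\in[e]+Z^1_+$. By Lemma \ref{L:exp}, $[\xi']=g_\theta[e]$ for some $\theta$. Take $\xi=e$ and $X=\Delta_\theta\circ X_0$.

In case (ii), we argue as in the proof of the conjugacy of Cartan subalgebras. By Lemmas \ref{L:weights} and \ref{L:exp}, the polynomial map
\[
\mathfrak d_R\times Z^1_+\to Z^1,\qquad(\xi,\theta)\mapsto g_\theta[\xi],
\]
is a submersion at $(e,0)$. The same holds for $S$, with the two sides of the kernels exchanged. So the image of the map for $S$ contains a dense open subset of $Z^1$. It therefore meets the image of every neighbourhood of $(e,0)$. A common value gives \eqref{E:conn} for $X=\Delta_\theta\circ X_0\circ\Delta_{\theta'}$.

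We now pass from a connection to a grading, as in \cite{KMV}. Take $X$ minimal. By \eqref{E:conn}, there is an operator $\nabla$ on $X$ which commutes with the differential and satisfies the Leibniz rule for $\xi+\xi'$. Decompose $R$, $S$ and the terms of $X$, modulo each power of the maximal ideal, into generalized eigenspaces. Declare the weight to be the real part of the eigenvalue. This gives compatible real gradings, for which \eqref{E:Z} is homogeneous.

The eigenvalues of $\xi$ on $\m_R/\m_R^2$ and on $\omega_R/\m_R\omega_R$ depend continuously on $\xi$. So for $\xi$ close to $e$, the new grading of $R$ is positive and of small index. A homogeneous minimal generator of $S$ has a non-zero nilpotent image in $Z^0$, by Lemma \ref{L:J}. By Lemma \ref{L:weights}, its weight is at least $w(R)$. So $S$ is graded, and $w(S)\geq w(R)$.

By \eqref{E:dual} and its mirror image, there are graded equivalences
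\[
X\circ\Delta_S^*\simeq X\circ X^*\circ X\simeq\Delta_R^*\circ X.
\]
So $X$ is homotopy equivalent to its own weight shift by $a(R)-a(S)$. As $X$ is minimal, non-zero and of finite rank in each degree, $a(R)=a(S)$. Hence $S$ has small index.
\end{proof}

\section{Reconstruction from a graded equivalence}

We use the higher homotopies of Shamash and Eisenbud \cite{Eis}. Let $X$ be an $(R,S)$-kernel, and let $x_1,\dots,x_j\in\m_R$ and $y_1,\dots,y_j\in\m_S$. Let $\beta_1,\dots,\beta_j$ be variables of cohomological degree $2$. A \emph{system of homotopies} for $x-y$ is an element $\sigma\in\End(X)[[\beta]]$ of degree one, without constant term, such that
\begin{align}\label{E:sys}
d\sigma+\sigma^2=\sum_i\beta_i(x_i-y_i).
\end{align}
The right hand side is central, so we can form the ring
\[
H(X,\sigma)=H^0\bigl(\End(X)[[\beta]],\ d+[\sigma,-]\bigr).
\]
Differentiating \eqref{E:sys} with respect to $\beta_i$ shows that $x_i=y_i$ in this ring. For $X=\Delta$, it plays the role of the zeroth Tate--Hochschild cohomology over the polynomial ring in $j$ variables.

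\begin{lem}\label{L:H}
Let $R$ be graded with fraction field $K$. Let $x_1,\dots,x_j\in\m_R$ be homogeneous and linearly independent modulo $\m_R^2$. There is a system of homotopies $\sigma_R$ for $x\otimes1-1\otimes x$ on $\Delta_R$ such that $H_R=H(\Delta_R,\sigma_R)$ has the following properties.
\begin{itemize}
\item[(a)] $H_R$ is a finite $R$-algebra.
\item[(b)] If $x_1,\dots,x_{j-1}$ are algebraically independent and $x_1,\dots,x_j$ are not, then $H_R\otimes_RK$ is a local ring with residue field $K$.
\end{itemize}
\end{lem}

\begin{proof}
Put $t_i=x_i\otimes1-1\otimes x_i$. Let $\Lambda=(R\otimes R)\langle u_1,\dots,u_j\rangle$ be the Koszul algebra with $du_i=t_i$. Take for $F$ a Tate resolution extending $\Lambda$ which lifts the acyclic closure of $\C$ over $R$. It is minimal over $R\otimes R$, by Gulliksen's theorem \cite[Theorem 6.3.5]{Avr}. Choose $\nu$ to be $F$-linear. Then $\Delta$ is a dg $\Lambda$-module whose underlying graded module is free. Put $\sigma_R=\sum\beta_iu_i$.

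The inclusion $\End_\Lambda(\Delta)\to\End(\Delta)[[\beta]]$ is a quasi-isomorphism for the twisted differential. To see this, reduce modulo the maximal ideal of $R\otimes R$, and remove $\nu$ by a finite filtration. What remains is the Koszul complex computing the invariants of a free module over an exterior algebra, and this is a resolution.

The map $\End_\Lambda(\Delta)\to\Hom_\Lambda(\Delta,R)$ is also a quasi-isomorphism. Indeed, $\Hom_\Lambda(\Delta,F^*)=\Hom_\Lambda(F,\Delta^*)$ is acyclic. If $Y$ is the cone of $F\to R$, then $\Hom_\Lambda(\Delta,Y)$ is built from shifts of the acyclic complexes $\Hom_\Lambda(F,Y)$ and $F\otimes_\Lambda Y$. As $\Hom_\Lambda(\Delta,R)$ has finitely generated terms, this proves (a). The same argument applies after localizing at the ideal $\mathfrak p$ of the diagonal. Hence
\[
H_R\otimes_RK=H^0\End_{\Lambda_{\mathfrak p}}(\Delta_{\mathfrak p}).
\]

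In (b), the elements $t_1,\dots,t_{j-1}$ extend, by elements $s_1,\dots,s_n$, to a regular system of parameters of $(R\otimes R)_{\mathfrak p}$. Let $f$ be an irreducible relation among the $x_i$. Expanding $f(x\otimes1)-f(1\otimes x)$ gives $\sum g_it_i=0$, where $g_j\equiv\partial f/\partial x_j$ is a unit at $\mathfrak p$. So we may replace the variable $u_j$ by the cycle $u=\sum g_iu_i$. Consider the dg $\Lambda_{\mathfrak p}$-module
\[
\Delta'=\bigoplus_{m\in\mathbb Z}\Lambda_{\mathfrak p}\langle u'_1,\dots,u'_n\rangle\,v_m,\qquad du'_l=s_l,\quad dv_m=u\,v_{m-1}.
\]
It is acyclic. The part $m\geq0$ is a quotient and a semi-free resolution of $K$, and the part $m<0$ is a shift of its dual. Since $\nu$ is unique up to homotopy and a unit, $\Delta_{\mathfrak p}\simeq\Delta'$ over $\Lambda_{\mathfrak p}$.

The complex $\Hom_{\Lambda_{\mathfrak p}}(\Delta',K)$ has zero differential. So $H^*\End_{\Lambda_{\mathfrak p}}(\Delta')$ is the exterior algebra over $K$ on the $\partial/\partial u'_l$, with the central invertible operator $v_m\mapsto v_{m-1}$ adjoined. Its part of degree zero is local with residue field $K$.
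\end{proof}

\begin{thm}\label{T:graded}
Let $R$ and $S$ be graded of small index, with $a(R)=a(S)=a$. If there is a graded invertible $(R,S)$-kernel $X$, then $R\cong S$.
\end{thm}

\begin{proof}
Let $x_1,x_2,\dots$ be minimal homogeneous generators of $R$, of weights $w_1\leq w_2\leq\cdots$. Let $j\leq d+1$ be the least index such that $x_1,\dots,x_j$ are algebraically dependent. By symmetry, assume that $w_j$ is at most the corresponding weight for $S$. Then in each of the two rings, the generators of weight less than $w_j$ generate a polynomial subring. Let $P$ be this subring of $S$.

\emph{Step 1: common coordinates.} Let $n\geq d-1$. A normalized Hochschild chain $s_0\otimes\dots\otimes s_n$ of $S$ with an entry of weight at least $w_j$ has weight at least $w_j+(d-2)w(S)>w_j-a$. So the maps
\begin{align}\label{E:light}
\Omega^n_P=HH_n(P)\to HH_n(S),\qquad\Tor_n^P(\C,\C)\to\Tor_n^S(\C,\C)
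\end{align}
are surjective in weights $\leq w_j-a$. A non-zero form on $P$ stays non-zero at the generic point of $S$. Hence $HH_{d-1}(S)$ has no torsion in these weights. By \eqref{E:les}, the map $S\to Z^0$ is surjective in weights $\leq w_j$. The same holds for $R$.

By Lemma \ref{L:J}, this identifies $\m_R/\m_R^2$ with $\m_S/\m_S^2$ in weights $\leq w_j$. Put $\cE=\End(X)$. For $i\leq j$ we obtain elements $y_i\in\m_S$ and $h_i\in\cE^{-1}$ of weight $w_i$ such that
\begin{align}\label{E:first}
dh_i=x_i-y_i,\qquad y_1,\dots,y_j\text{ are linearly independent modulo }\m_S^2.
\end{align}
Give $\beta_i$ the weight $-w_i$, and put $h=\sum\beta_ih_i$. We will correct $h$ and the $y_i$ to a solution of \eqref{E:sys} of weight zero.

\emph{Step 2: an exact Koszul complex.} Put $\bar\cE=\cE/\m_S\cE$ and $T=H^*(\bar\cE)$. Composition with $X$ gives an $S$-linear homotopy equivalence $\End(\Delta_S)\simeq\cE$, and identifies the algebra $T$ with $\widehat{\Ext}{}_S^*(\C,\C)$. The image of $Z$ in $T$ is graded central, since $z\circ1$ commutes with all maps $1\circ z'$.

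The operators $\delta_i=[h_i,-]$ are odd derivations of $T$. They anticommute and have square zero, because the $[h_i,h_l]$ are cocycles in $\cE$. So the exterior algebra $A$ on the $\delta_i$ acts on $T$.

A linear form $\ell$ on $\m_S/\m_S^2$ gives a first order deformation of $X/\m_SX$, with class $\kappa_\ell\in T^1$. These classes form the image of $\Ext^1_S(\C,\C)$. Reducing \eqref{E:first} modulo $\m_S^2$ gives
\begin{align}\label{E:Cliff}
\delta_i(\kappa_\ell)=-\ell(y_i).
\end{align}
So there is a product $\kappa$ of $j$ such classes with $\delta_1\cdots\delta_j(\kappa)=1$. The identity of $T$ then factors through the free $A$-module $A\otimes T$, with the diagonal action, by the maps $z\mapsto\delta_1\cdots\delta_j\otimes z$ and $\lambda\otimes z\mapsto\lambda(\kappa)z$. Thus $T$ is free over $A$. With $\delta=\sum\beta_i\delta_i$, we conclude that
\begin{align}\label{E:exact}
(T[\beta],\delta)\text{ is exact in every positive $\beta$-degree.}
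\end{align}
This holds for every choice of $h_i$ and $y_i$ satisfying \eqref{E:first}.

\emph{Step 3: the quadratic obstruction.} We arrange that the class of $h^2$ in $T[\beta]$ is zero. This class is $\delta$-closed. By \eqref{E:exact} it lies in $\delta(\Gamma)$, where $\Gamma=\bigoplus_i\beta_iT^{-1}_{w_i}$. There is nothing to do if $\Gamma=0$.

Suppose that $\Gamma\neq0$. By \eqref{E:les2} and \eqref{E:light}, the ring $P$ has $d$ variables, so $j=d+1$. Moreover, the relevant part of $T^{-1}$ is spanned by the class $\gamma_j$ corresponding to $dy_1\wedge\dots\wedge dy_d$. Its weight $a+w_1+\dots+w_d$ exceeds $w_d$. So $\Gamma$ is spanned by $\gamma=\beta_j\gamma_j$.

Lift a Hochschild cycle representing $dy_1\wedge\dots\wedge dy_d$ to $\Hom(\Delta_S,S)$. The differential of this lift is a scalar in the ideal $J$ of $S$. So $\gamma_j$ lifts to an element of $\cE$ whose differential is a scalar in $J\subseteq\m_S^2$. Therefore $h_t=h-t\gamma$ satisfies \eqref{E:first} for every $t\in\C$, with a modified $y_j$.

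Let $\delta_t=[h_t,-]$, and let $c(t)$ be the class of $h_t^2$. Then $c'(t)=-\delta_t\gamma$. This never vanishes, by \eqref{E:exact} and because the weight zero part of $T^0$ is $\C$. By \eqref{E:exact} again, $c(t)$ is a multiple of $c'(t)$ for every $t$. So the non-constant polynomial curve $c$ lies on a line through the origin, and it has a zero. Replace $h$ by the corresponding $h_t$.

\emph{Step 4: a solution modulo $\m_S$.} By Step 3, we can solve \eqref{E:sys} in $\bar\cE[[\beta]]$ up to an error of $\beta$-degree at least three. Suppose that the error has leading term $c_n$ of degree $n\geq3$. The Bianchi identity shows that $c_n$ is a cocycle whose class is $\delta$-closed. By \eqref{E:exact}, we have $c_n=[h,\gamma_{n-1}]+d\gamma_n$, where the subscripts denote $\beta$-degrees and $d\gamma_{n-1}=0$. Subtract $\gamma_{n-1}+\gamma_n$ from the approximate solution. The new error has degree at least $n+1$, because $2(n-1)\geq n+1$. In the limit we obtain a solution $\bar\sigma$ in $\bar\cE[[\beta]]$ with linear term $h$.

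\emph{Step 5: lifting to $S$.} Filter $S$ by weight. The obstruction to lifting a solution across the weight space $S_m$, $m>0$, lies in
\[
H^2\bigl((\beta)\bar\cE[[\beta]],\ d+[\bar\sigma,-]\bigr)_{-m}\otimes S_m.
\]
By \eqref{E:exact}, the $\beta$-adic spectral sequence identifies this cohomology group with $\delta(T^1)_{-m}$. By Lemma \ref{L:weights}, $T^1$ is spanned by the $\kappa_\ell$ in negative weights. So by \eqref{E:Cliff} the group is spanned by the scalars $\beta_i$. The obstruction is thus $\sum\beta_is_i$ with $s_i\in S_m$, and we remove it by changing $y_i$ by $s_i$.

In the limit we obtain homogeneous $y_i\in\m_S$ and a system of homotopies $\sigma$ for $x-y$. By \eqref{E:Cliff}, the $y_i$ have not changed modulo $\m_S^2$.

\emph{Step 6: conclusion.} Apply Lemma \ref{L:H} to the $x_i$ and to the $y_i$. The element $\sigma_R\circ1+1\circ\sigma$ is a system of homotopies for $x-y$ on $\Delta_R\circ X$. The maps
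\[
\End(\Delta_R)[[\beta]]\to\End(\Delta_R\circ X)[[\beta]]\leftarrow\End(X)[[\beta]]
\]
respect the twisted differentials, because their images commute. They are quasi-isomorphisms modulo $\beta$, and hence quasi-isomorphisms. The same argument applies to $X\circ\Delta_S$. We obtain isomorphisms of $\C$-algebras
\[
H_R\cong H(X,\sigma)\cong H_S
\]
which match $x_i$ with $y_i$. Call this ring $H$.

By Lemma \ref{L:H}(b), there is an $R$-algebra map $\lambda\colon H\to K$. Its image is finite over the normal domain $R$, so it equals $R$. The composite $S\to H\to R$ is a finite map of $d$-dimensional domains, and so it is injective. It sends $y_i$ to $x_i$. Thus the $y_i$ also satisfy the hypothesis of Lemma \ref{L:H}(b), and we obtain a surjection $\mu\colon H\to S$.

The restriction of $\mu$ to $R$ is again finite and injective. So $\mu$ induces a surjection from the local ring $H\otimes_RK$ onto the field $S\otimes_RK$. Its kernel is the maximal ideal. Therefore $\ker\mu=\ker\lambda$, and $R\cong S$.
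\end{proof}

\section{Proof of Theorems \ref{T:MAIN} and \ref{T:MAIN2} and Corollary \ref{C:MAIN}}

\begin{proof}[Proof of Theorem \ref{T:MAIN2}]
Theorem \ref{T:Kalck} gives (b) $\Rightarrow$ (a), and it gives the converse if $R$ is a hypersurface. Suppose that $R$ is not a hypersurface and that (a) holds. By \cite[Corollary 2.5]{Kal}, $S$ is a Gorenstein isolated singularity of dimension $d$ with residue field $\C$, and it is not a hypersurface. So Sections 2--4 apply. Proposition \ref{P:graded} and Theorem \ref{T:graded} give $R\cong S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:MAIN}]
Since $a(R)\geq0$ and $d\geq3$, the ring $R$ has small index. We check condition (i). A non-zero derivation of negative weight, or a non-zero nilpotent derivation of weight zero, generates an action of the additive group on the graded model of $R$. A semisimple derivation of weight zero which is not a multiple of $e$ gives a second, independent $\C^\times$-action. A quasi-homogeneous normal Cohen--Macaulay isolated singularity with an action of either kind is rational \cite[Corollary 1.13 and Theorem 1.23]{FZ}. By the Jordan decomposition, (i) holds. Now apply Theorem \ref{T:MAIN2}.
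\end{proof}

\begin{proof}[Proof of Corollary \ref{C:MAIN}]
Both invariant rings are Gorenstein isolated singularities with $a=-d$ and $w\geq2$. So $a+(d-2)w\geq d-4>0$. By Theorem \ref{T:MAIN2}(ii), their dg singularity categories are quasi-equivalent if and only if the singularities are isomorphic. By Prill's theorem \cite{Pri}, this holds if and only if $G$ and $G'$ are conjugate.
\end{proof}

\end{document}
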